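# Thermal averages of dissipative quantum systems by classical-like formulas of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium state of a nonlinear quantum system with Caldeira-Leggett dissipation is approximated by a sequence of classical-like formulas, each made of a Boltzmann integral and a Gaussian average. We treat polynomial potentials with one nondegenerate absolute minimum, or two symmetric ones. We prove that the formula of order $n$ has a trace-norm error of at most $C_n[\alpha/\sqrt{T+\alpha}]^{n+1}$, where $\alpha$ is the pure-quantum variance of the coordinate. For strong Ohmic damping $\gamma$ this is $O[(\ln\gamma/\gamma)^{(n+1)/2}]$, *uniformly as the temperature goes to zero*. For the quartic double well we also prove that the *pure-quantum self-consistent harmonic approximation* has a low-temperature error of at least $c\,\gamma^{-1/2}(\ln\gamma)^{-3/2}$, so that it is already overtaken at $n=1$.

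---

The effective-potential method turns quantum thermal averages into classical configuration integrals. It goes back to Feynman [1], and it owes its accuracy to the quadratic trial action of Giachetti and Tognetti and of Feynman and Kleinert [2]. In the form of the *pure-quantum self-consistent harmonic approximation* (PQSCHA), Cuccoli, Rossi, Tognetti, and Vaia [3] applied it to the density matrix of the Caldeira-Leggett (CL) model [4]. An extension to many degrees of freedom followed [5].

For isolated systems, higher orders are supplied by variational perturbation theory [6], and new closed-form potentials are still being proposed [7]. For open systems, the ultrastrong-coupling limit and its first corrections are known [8]. Maier and Ankerhold [9] developed a systematic strong-friction scheme for the range $\hbar\beta\omega_0^2\ll\gamma$. Its local harmonic step was reexamined by Kumar [10], who estimates the error from the first neglected term and shows that the approximation diverges at a barrier when the temperature is too low. To our knowledge, none of these schemes has a proved remainder bound for the dissipative problem.

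Here we obtain classical-like formulas of any order, with an error bound that covers all bounded observables and does not deteriorate as $T\to0$. Expanding about the average point of the path is an old idea [1,6]. The new points are a reference action that works at all temperatures without self-consistency, and the control of the remainder. The proof adapts Gaussian domination [11] and the use of integration by parts with a priori bounds [12].

We set $\hbar=m=k_B=1$ and $\beta=1/T$. The potential $V$ is a confining polynomial with absolute minimum $V=0$. This is attained either at one point $a$ or, with $V$ even, at exactly two points $\pm a$. Higher local minima are allowed. We assume $V''(a)>0$ and choose the frequency unit so that $V''(a)=1$. If $d(q)$ is the distance from the nearest absolute minimum, then $V\ge c\,d^2$.

The bath Hamiltonian is $\frac12\sum_j[p_j^2+\Omega_j^2(x_j-c_jq)^2]$, and $\rho$ is the partial trace of the total Gibbs state. Eliminating the bath gives the action [4]

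$$
S[q]=S_{\rm f}[q]+\int V(q(u))\,du,\qquad S_{\rm f}[q]=\tfrac12(\dot q,\dot q)+\tfrac12(q,Bq). \tag{1}
$$

Integrals in $u$ run over $[0,\beta]$, and $(\cdot,\cdot)$ is the corresponding scalar product. The operator $B$ multiplies the Matsubara component $\nu\in2\pi T\mathbb Z$ by

$$
B(\nu)=\sum_j\frac{c_j^2\Omega_j^2\nu^2}{\nu^2+\Omega_j^2}=|\nu|\,\gamma(|\nu|),
$$

where $\gamma(z)$ is the Laplace transform of the damping function. We write $A(\nu)=\nu^2+B(\nu)$.

Let $\mu_\zeta$ be the measure $Z^{-1}e^{-S}\mathcal Dq$ on paths with $q(\beta)-q(0)=\zeta$, and let $x=\frac12[q(0)+q(\beta)]$. The average over the probability measure $\mu_0$ is denoted by $E$. The state is determined by its characteristic function

$$
\chi(k,\zeta)={\rm Tr}\,\rho\,e^{i(k\hat q+\zeta\hat p)}=\int e^{ikx}\,d\mu_\zeta . \tag{2}
$$

The damped oscillator with action $S_0=S_{\rm f}+\frac12(q,q)$ provides

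$$
G(u)=T\sum_\nu\frac{e^{i\nu u}}{A+1},\qquad
\alpha=T\sum_{\nu\ne0}\frac1{A+1},\qquad
\lambda=T\sum_\nu\frac{B+1}{A+1}. \tag{3}
$$

Thus $\alpha\le\frac12$ and $\lambda$ are the variances of Ref. [3], evaluated at the well frequency. We put $\varepsilon=G(0)=T+\alpha$, $g=G-T$, and $h=G'$ on $(0,\beta)$.

The function $G$ is an average over normal modes of $\cosh[\Omega(\beta/2-u)]/[2\Omega\sinh(\beta\Omega/2)]$, so it is positive and decreases on $[0,\beta/2]$. Together with Eq. (3) and the uncertainty principle, this gives

$$
\int G=1,\qquad |g|\le\alpha,\qquad |h|\le\tfrac12,\qquad \int|h|\le4\alpha,\qquad \varepsilon\lambda\ge\tfrac14 . \tag{4}
$$

The path $h$ has zero mean and runs from $-\frac12$ to $\frac12$. It satisfies $(-\partial_u^2+B+1)h=0$ and $\dot h(0)=\dot h(\beta)=\lambda$. Integration by parts therefore gives, for every closed path $\phi$,

$$
S_0[\phi+\zeta h]=S_0[\phi]+\tfrac12\lambda\zeta^2 . \tag{5}
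$$

An open path can thus be treated as a displaced closed one, as in Ref. [13]. Write $q=\bar q+\tilde q$, where $\bar q$ is the average point, $\tilde q=\xi+\zeta h$, and $\xi$ is closed with zero mean. Then

$$
S=\beta V(\bar q)+S_0[\xi]+\tfrac12\lambda\zeta^2+R,\qquad
R[\bar q,\tilde q]=\sum_{l\ge2}v_l(\bar q)\int\tilde q^{\,l}\,du, \tag{6}
$$

with $v_2=(V''-1)/2$ and $v_l=V^{(l)}/l!$ for $l\ge3$.

Let $\langle\cdot\rangle_{\rm cl}$ be the Boltzmann average with weight $e^{-\beta V(\bar q)}/Z_{\rm cl}$. Let $\langle\cdot\rangle_\xi$ be the Gaussian average with covariance $g$, and $\langle\cdot\rangle_0$ their product. The exact $\chi$ is the value at $t=1$ of

$$
e^{-\lambda\zeta^2/2}\,
\frac{\big\langle e^{ik[\bar q+\xi(0)]}\,e^{-tR[\bar q,\xi+\zeta h]}\big\rangle_0}
{\big\langle e^{-tR[\bar q,\xi]}\big\rangle_0}. \tag{7}
$$

We expand this ratio in $t$ and absorb $e^{ik\xi(0)}$ by a Gaussian shift. With $J=ikg+\zeta h$, the coefficient of $t^r$ is

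$$
\chi^{(r)}=e^{-(\alpha k^2+\lambda\zeta^2)/2}\,\big\langle e^{ik\bar q}\,\Pi_r(\bar q;k,\zeta)\big\rangle_{\rm cl}, \tag{8}
$$

where $\Pi_0=1$ and

$$
\Pi_r=\Xi_r-\sum_{i=1}^r\Pi_{r-i}\,\big\langle \Xi_i|_{k=\zeta=0}\big\rangle_{\rm cl},\qquad
\Xi_r=\frac{(-1)^r}{r!}\big\langle R[\bar q,\xi+J]^r\big\rangle_\xi .
$$

By Wick's theorem each $\Pi_r$ is a polynomial in its three arguments.

Let $\rho^{(r)}$ be the operator with characteristic function $\chi^{(r)}$, and put $\rho_n=\sum_{r\le n}\rho^{(r)}$. This operator is Hermitian with unit trace, though not necessarily positive. For an observable with Weyl symbol $\mathcal O(p,q)$ it yields the classical-like formula

$$
{\rm Tr}\,\rho_n\hat{\mathcal O}=\frac1{Z_{\rm cl}}\int d\bar q\;e^{-\beta V(\bar q)}
\sum_{r=0}^n\Big\langle\!\!\Big\langle\big[\Pi_r(\bar q;-i\partial_q,-i\partial_p)\,\mathcal O\big](p,\bar q+\xi)\Big\rangle\!\!\Big\rangle . \tag{9}
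$$

Here $\xi$ and $p$ are ordinary independent Gaussian variables with variances $\alpha$ and $\lambda$. For instance, with $V_\alpha(\bar q)=\langle\!\langle V(\bar q+\xi)\rangle\!\rangle$,

$$
\Pi_1=-\beta\big[V_\alpha-V-\langle V_\alpha-V\rangle_{\rm cl}\big]
-\frac{V_\alpha''-1}{2}\int J^2-\sum_{l\ge3}\frac{V_\alpha^{(l)}}{l!}\int J^l .
$$

The first term corrects the effective potential, and the second makes the Gaussian widths depend on $\bar q$. The remaining terms have no counterpart in a harmonic trial action.

**Theorem.** *Let $0<T\le T_0$, and suppose that for some integer $K\ge1$*

$$
B(\nu)\le\alpha^{-K}\min(1,|\nu|^{1/K}). \tag{10}
$$

*There are constants $\alpha_*>0$ and $C_n$, depending only on $V$, $T_0$, $K$, and $n$, such that for $\alpha\le\alpha_*$*

$$
\|\rho-\rho_n\|_1\le C_n\,\eta^{\,n+1},\qquad \eta=\frac{\alpha}{\sqrt{T+\alpha}}\le\sqrt\alpha . \tag{11}
$$

Condition (10) only forbids superpolynomially large bath parameters. It admits Ohmic, sub-Ohmic, super-Ohmic, and discrete baths.

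---

In the proof, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $V$, $T_0$, $K$, and the orders or exponents involved. Note that $\varepsilon\lesssim1$, $\lambda\gtrsim1$, and $\alpha\lesssim\eta$.

It suffices to treat finite baths. A continuous bath is a limit of finite ones with $B$ converging pointwise from below, and these eventually satisfy (10) with $K+1$. The kernels of $\rho$ and $\rho_n$ converge by dominated convergence, and the trace norm is lower semicontinuous.

We begin with three *a priori bounds*, which require no convexity. For all $\zeta$, all $u,v\in[0,\beta]$, and every $m\ge1$,

$$
\mu_\zeta(1)\le e^{-(\lambda-\alpha)\zeta^2/2}, \tag{12}
$$

$$
\int|q(u)-q(v)|^m d\mu_\zeta\lesssim
\begin{cases}\varepsilon^{m/2}&\text{if }|u-v|\le1/\varepsilon,\\ \alpha^{m/2}&\text{if }T\ge\alpha,\end{cases} \tag{13}
$$

$$
\int d(q(u))^m\,d\mu_\zeta\lesssim\varepsilon^{m/2}. \tag{14}
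$$

Let $Z[W]$ be the partition function in the potential $W$. If $W_u$ is a step function of $u$, the path integral is the trace of a product of heat operators. Hölder's inequality for traces then gives

$$
\oint\mathcal D\phi\;e^{-S_{\rm f}[\phi]-\int W_u(\phi(u))du}\le\exp\Big(T\int\ln Z[W_u]\,du\Big). \tag{15}
$$

A translation of $V$ leaves $Z$ unchanged. By Fatou's lemma, the left side is therefore at most $Z$ when $W_u=V(\cdot+b(u))$ with $b$ continuous.

First take $b=\zeta h_{\rm f}$, where $h_{\rm f}$ is the derivative of $T\sum_{\nu\neq0}e^{i\nu u}/A$. As in Eq. (5), $S_{\rm f}[\phi+\zeta h_{\rm f}]=S_{\rm f}[\phi]+\lambda_{\rm f}\zeta^2/2$, where

$$
\lambda_{\rm f}=T+T\sum_{\nu\ne0}\frac BA=\lambda-T\sum_{\nu\ne0}\frac{\nu^2}{A(A+1)}\ge\lambda-\alpha .
$$

This proves (12).

Next take $b=tA^{-1}(\delta_u-\delta_v)$ and shift the path by $b$. The result is

$$
E\,e^{t[q(u)-q(v)]}\le e^{t^2D(u-v)/2},\qquad D(u)=T\sum_{\nu\ne0}\frac{2(1-\cos\nu u)}{A}.
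$$

If $T\ge\alpha$, the terms $\nu=\pm2\pi T$ of $\alpha$ show that $A(2\pi T)\ge1$. Since $A$ increases with $|\nu|$, we get $D\le8\alpha$.

For general $T$, define $\nu_*>0$ by $A(\nu_*)=1$. At least $\beta\nu_*/2\pi$ frequencies have $|\nu|\le\nu_*$, so $\varepsilon\ge\nu_*/4\pi$. For these frequencies $A\ge\nu^2/\nu_*^2$, because $A/\nu^2$ decreases. When $|u|\le1/\varepsilon$, their summands in $D$ are at most $u^2\nu_*^2\le32\pi^2/(A+1)$. The other summands are at most $8/(A+1)$. Hence $D(u)\lesssim\varepsilon$, and (13) follows for $\zeta=0$.

For (14), let $N=\lceil\beta\varepsilon\rceil$, $\tau=\beta/N$, and $q_j=q(j\tau)$. Choose $c$ so that $V/2\ge c\,d^2$. Jensen's inequality in the origin of the time grid, as in Ref. [14], gives

$$
Z[V/2]\le\oint\mathcal Dq\,e^{-S_{\rm f}-c\tau\sum_jd(q_j)^2}\le2^NZ',\qquad
Z'=\oint\mathcal Dq\,e^{-S_{\rm f}-c\tau\sum_j(q_j-a)^2}.
$$

In the second inequality we have summed over the choices of the nearest minimum. Each choice gives a Gaussian integral with the same quadratic part and a nonnegative minimal action, hence at most $Z'$.

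In the Gaussian measure of $Z'$, the variance of $q_j$ is at most $1/(2c\tau)\lesssim\varepsilon$. The variance of $q(u)-q_j$ is at most $D(u-j\tau)$. The mean of $V(q(u))$ is therefore $O(\varepsilon)$, and Jensen's inequality gives $Z\ge Z'e^{-C\beta\varepsilon}$.

Now use Eq. (15) with $W_u=V/2$ on $[0,1/\varepsilon]$ and $W_u=V$ elsewhere:

$$
E\exp\Big(\tfrac12\int_0^{1/\varepsilon}V\,du\Big)\le\big(Z[V/2]/Z\big)^{T/\varepsilon}\lesssim1 .
$$

Since $d(q(0))^2\le2\varepsilon\int_0^{1/\varepsilon}\{d(q(u))^2+[q(u)-q(0)]^2\}\,du$, we obtain (14) for $\zeta=0$.

To pass to $\zeta\neq0$, let $F\ge0$ depend on one half of the path only, $[0,\beta/2]$ or $[\beta/2,\beta]$. Then $Z\int F\,d\mu_\zeta$ is the trace of two half-path operators and the unitary $e^{i\zeta\hat p}$. Two applications of Schwarz's inequality give

$$
\int F\,d\mu_\zeta\le(E\,F\check F)^{1/2}\le(E\,F^2)^{1/2},
$$

where $\check F$ is the time reflection of $F$. Splitting increments at $\beta/2$ completes the proof of (13) and (14).

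We also need a way to estimate trace norms. An operator $X$ with Wigner function $W$ satisfies $\|X\|_1\le C\sum_{i+j\le3}\int|\partial_q^i\partial_p^jW|$ [15]. Define

$$
\|X\|_*=\sum_{i+j\le5}\lambda^{(j-i)/2}\int\Big(1+q^2+\frac{p^2}\lambda\Big)\,|\partial_q^i\partial_p^jW|\,dp\,dq .
$$

The rescaling $(q,p)\to(\sqrt\lambda\,q,\,p/\sqrt\lambda)$ is unitary. Left multiplication by $\hat p^2+\hat q^2$ acts on $W$ as $(p-\frac i2\partial_q)^2+(q+\frac i2\partial_p)^2$. Hence

$$
\|X\|_1+\lambda^{-1}\|(\hat p^2+\hat q^2)X\|_1\lesssim\|X\|_* . \tag{16}
$$

Let $\mathcal N_\alpha$ be the centered Gaussian density of variance $\alpha$. Suppose that $X$ has characteristic function $k^i\zeta^je^{-(\alpha k^2+\lambda\zeta^2)/2}\int f(\bar q)e^{ik\bar q}d\bar q$. Differentiating its Wigner function and using $\lambda^{-1}\le4\varepsilon$, we find

$$
\|X\|_*\lesssim\lambda^{-j/2}\max_{l\le5}\;\varepsilon^{l/2}\int(1+q^2)\,\big|\partial_q^{\,i+l}(f*\mathcal N_\alpha)\big|\,dq . \tag{17}
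$$

The core of the proof is to establish, for all $n$ and $r$,

$$
\sup_{k,\zeta}\Big|\chi-\sum_{r\le n}\chi^{(r)}\Big|\lesssim\eta^{n+1},\qquad \|\rho^{(r)}\|_*\lesssim\eta^r . \tag{18}
$$

Consider first the *thermal regime* $T\ge\alpha$. Here $\eta$ is comparable to $\beta\alpha\sqrt T$, and $R$ itself is small.

Under $\mu_\zeta$, Eqs. (13) and (14) show that $\tilde q(u)$ is $O(\sqrt\alpha)$ and $d(\bar q)$ is $O(\sqrt T)$ in every $L^m$ norm. Since $v_2$ vanishes at the minima, the term $l=2$ of $R$ is $O(\beta\alpha\sqrt T)$. The other terms are $O(\beta\alpha^{3/2})$, which is no larger.

Under $\langle\cdot\rangle_0$ the same count applies to the terms of $R$ without $h$. By Eq. (4), those containing $h$ are $O(\alpha)$ times a polynomial in $\zeta$. Thus, uniformly in $\zeta$,

$$
\int|R|^m\,d\mu_\zeta+e^{-\lambda\zeta^2/2}\langle|R|^m\rangle_0\lesssim\eta^m .
$$

Let $Y$ be the denominator of Eq. (7) at $t=1$. The Taylor remainder of $e^{-R}$ at order $n$ is at most $|R|^{n+1}(1+e^{-R})$. Consequently, both $Y$ and $Y\chi$ equal their Taylor polynomials up to $O(\eta^{n+1})(1+Y)$. The case $n=0$ gives $Y=1+O(\eta)$ for small $\alpha$. Division then proves the first bound in (18).

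For the second bound we apply Eq. (17) to each monomial of $\Pi_r$. Now $f$ is $e^{-\beta V}/Z_{\rm cl}$ times a product of the $v_l$, and we let the derivatives act on $f$. Each derivative costs $T^{-1/2}$, and each factor $v_2$ gains $T^{1/2}$. Each Wick-paired $\xi$ therefore counts as $\sqrt\alpha$, and each $kg$ counts as $\alpha/\sqrt T\le\sqrt\alpha$. A term of $R$ containing $h$ again counts as $\alpha$. Every factor $R$ thus contributes $O(\eta)$, as required.

In the *quantum regime* $T<\alpha$, the parameter $\eta$ is comparable to $\sqrt\varepsilon$. The remainder $R$ now grows with $\beta$, and a path may visit both wells, so a different argument is needed.

Put $y=q-a$ and $U(y)=V(a+y)-y^2/2=O(y^3)$. For one well let $\theta=1$ and $w=1$. For two wells let $w=\frac12$, and let $\theta\ge0$ be smooth, with $\theta(x)=0$ for $x\le-a/2$ and $\theta(x)+\theta(-x)=1$. For $z=(k,\zeta)$ define

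$$
M_z(F)=\int\theta(x)\,e^{ik(x-a)}F[y]\,d\mu_\zeta ,
$$

and define $M'_z$ in the same way with $\theta'$ in place of $\theta$. Then $M_0(1)=w$. Moreover, $\chi$ equals $e^{ika}M_z(1)$, plus its image under $z\to-z$ when there are two wells.

We use polynomial functionals $F=\sum_l\int F_l(du_1\cdots du_l)\,y(u_1)\cdots y(u_l)$, with two norms:

$$
\|F\|=\sum_l\varepsilon^{l/2}\int|F_l|,\qquad
\|F\|'=\sum_l\int|F_l|\,\big(1+\max_i|u_i|\big)^\kappa .
$$

Here $\kappa=1/(2K)$, and $|u|$ is the distance from $0$ on the time circle. We claim that, for every $L$,

$$
|M_z(F)|\lesssim\|F\|+\varepsilon^L\|F\|',\qquad |M'_z(F)|\lesssim\varepsilon^L\|F\|' . \tag{19}
$$

For one well this follows from Eq. (14) and Hölder's inequality. For two wells and $|\zeta|>a/2$, it follows from Eqs. (12) and (14), because $\lambda-\alpha\ge1/(8\varepsilon)$ for small $\varepsilon$.

Let then $|\zeta|\le a/2$. If $\theta'(x)\ne0$, we have $d(q(0))\ge a/4$. By Eq. (14) this event has measure smaller than any power of $\varepsilon$, which gives the second bound.

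If $\theta(x)\neq0$, both end points exceed $-3a/4$. Go from the nearer end point to the time $u$ in steps of length at most $1$. If $q(u)<0$, then either $d\ge a/4$ at one of these times, or one increment exceeds $a$. By Eqs. (13) and (14), this has measure at most of order

$$
\min\{1,\varepsilon^{L/\kappa}(1+|u|)\}\le\varepsilon^L(1+|u|)^\kappa .
$$

When $q(u)\ge0$ we have $|y(u)|=d(q(u))$, and in any case $|y|\le d+2a$. Hölder's inequality now gives the first bound in (19).

We next derive a recursion for $M_z$ by Gaussian interpolation. Let $\psi$ and $\phi$ be independent closed Gaussian paths with covariance $G$. Put $\mathcal F[\phi]=e^{ik\phi(0)}F[\phi+\zeta h]$ and

$$
\Phi(s)=e^{-\lambda\zeta^2/2}\,
\frac{\big\langle\mathcal F[s\psi+\sqrt{1-s^2}\,\phi]\;\theta(a+\psi(0))\;e^{-\int U(\psi+s\zeta h)}\big\rangle}
{\big\langle e^{-\int U(\psi)}\big\rangle}.
$$

Introduce $Q=\varepsilon k^2+\lambda\zeta^2$ and $j=ikG+\zeta h$. By Eq. (5), $\Phi(1)=M_z(F)$. At the other end, $\Phi(0)=wM^0_z(F)$, where $M_z^0(F)=e^{-Q/2}\langle F[\phi+j]\rangle$.

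We compute $\Phi'(s)$ by integrating by parts in $\psi$ and $\phi$. The second derivatives of $\mathcal F$ cancel, leaving one propagator $G$ between $\mathcal F$ and the other two factors. The explicit dependence of $U$ on $s$ adds the term $-\int\zeta hU'$. Averaging over $\phi$ and integrating over $s$ gives

$$
M_z(F)=wM_z^0(F)-\int_0^1ds\;e^{-(1-s^2)Q/2}
\Big\{M_{sz}(\mathcal L_sF)-M'_{sz}\big([j(0)F+\nabla_0F]_s\big)\Big\}, \tag{20}
$$

with

$$
\mathcal L_sF=\int du\;U'(y(u))\,[\,j(u)F+\nabla_uF\,]_s,\qquad
[F]_s=\big\langle F[sy+\sqrt{1-s^2}\,\phi+(1-s^2)j]\big\rangle_\phi .
$$

Here $\nabla_u$ is the derivative in the direction $G(u-\cdot)$, and $j(0)$ stands for $ik\varepsilon$.

Equation (4) implies $|j|\lesssim\sqrt{\varepsilon Q}$ and $\int|j|\lesssim\sqrt{Q/\varepsilon}$. It also gives $\int\|\nabla_uF\|\,du\lesssim\varepsilon^{-1/2}\|F\|$ and $|M_z^0(F)|\lesssim\|F\|$. Finally, $\|U'(y(u))\|\lesssim\varepsilon$. For $F$ of degree $l$ we therefore have

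$$
\|\mathcal L_sF\|\lesssim\sqrt\varepsilon\,(1+\sqrt Q)\,[1+(1-s^2)Q]^{l/2}\,\|F\| .
$$

The factor $e^{-(1-s^2)Q/2}$ absorbs the last bracket, and $\int_0^1(1+\sqrt Q)e^{-(1-s)Q/4}ds$ is bounded. Each use of Eq. (20) thus gains a factor $\sqrt\varepsilon$ in the norm $\|\cdot\|$, *uniformly in $z$ and $\beta$*.

In the norm $\|\cdot\|'$ each step loses at most a fixed power of $\varepsilon$. Indeed, $G$ is the periodization of the positive function on the real line with Fourier transform $1/(A+1)$. By Eq. (10),

$$
\int G\,|u|^\kappa\,du\lesssim\int\frac{d\nu}{|\nu|^{1+\kappa}}\,\frac{A}{A+1}\lesssim\varepsilon^{-K}.
$$

An integration by parts also gives $\int|h|\,|u|^\kappa du\lesssim1$. These losses are harmless, since $L$ in Eq. (19) is arbitrary. Iterating Eq. (20) $n+1$ times from $F=1$, we obtain

$$
M_z(1)=w\sum_{r\le n}X_r(z)+O(\varepsilon^{(n+1)/2}), \tag{21}
$$

where $X_r$ collects the terms with $r$ factors $U'$.

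It remains to connect Eq. (21) with Eq. (8). With $\theta=w=1$, Eq. (20) also holds order by order in the formal perturbation series of any polynomial interaction, since it uses only Gaussian identities. Hence $X_r$ is the coefficient of $t^r$ in the characteristic function of the action $S_0[y]+t\int U$.

Now $R=\int U(y)\,du-\beta U(\bar y)$, with $\bar y=\bar q-a$. Let $X_{r,l}$ be the coefficient of $t^r\sigma^l$ for the action

$$
S_0[y]+tR+\sigma\beta U(\bar y).
$$

Setting $\sigma=t$ shows that $\sum_{r+l=N}X_{r,l}=X_N$. In the recursion, $U'(y(u))$ is replaced by $t[U'(y(u))-U'(\bar y)]+\sigma U'(\bar y)$. Both coefficients have norm $O(\varepsilon)$, so $X_{r,l}=O(\varepsilon^{(r+l)/2})$ uniformly in $z$.

Furthermore, $X_{r,l}$ is $e^{-Q/2}$ times a polynomial of bounded degree in $\sqrt\varepsilon\,k$ and $\sqrt\lambda\,\zeta$. Its coefficients are then $O(\varepsilon^{(r+l)/2})$. By Eq. (17) with $f=\mathcal N_T$, so is the norm $\|\cdot\|_*$ of the corresponding operator.

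At $\sigma=1$ the action above is that of Eq. (7). The expansion in $\sigma$ is Laplace's expansion of the Boltzmann density in the well at $a$; for two wells we use the half-line $\bar q>0$ and reflect. Its $l$th term is $O(T^{l/2})$, and its remainder after order $L$ is $O(T^{(L+1)/2})$, in $L^1$ with any polynomial weight.

Each $\chi^{(r)}$ is a finite sum of products of Boltzmann averages, with coefficients $O(\beta^r)$. Apply Eq. (17) with the derivatives on $\mathcal N_\alpha$, and use $\alpha^{-1}\le\beta$. This gives

$$
\chi^{(r)}=w\,e^{ika}\sum_{l\le L}X_{r,l}\;(+\text{ image})+\text{remainder},
$$

where the remainder has norm $\|\cdot\|_*\lesssim\beta^{C}T^{(L+1)/2}$, with $C$ depending on $r$ but not on $L$. Since $T<\varepsilon$, a large $L$ makes this smaller than any given power of $\varepsilon$.

The second bound in (18) follows at once. The first follows by summing over $r\le n$ and comparing with Eq. (21), because the unmatched terms all have $r+l>n$.

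The last step turns (18) into a *trace-norm bound*. By Eq. (5) and Jensen's inequality,

$$
\chi(0,\zeta)\ge\exp\Big\{-\tfrac12\lambda\zeta^2-E\int[U(y+\zeta h)-U(y)]\,du\Big\}.
$$

The term linear in $\zeta$ vanishes because $\int h=0$. Letting $\zeta\to0$ gives ${\rm Tr}\,\rho\hat p^2\le\lambda+O(\alpha)$. Also ${\rm Tr}\,\rho\hat q^2\lesssim1$, and Eq. (10) gives $\lambda\lesssim\alpha^{-K}\le\eta^{-2K}$.

Let $P$ project on the lowest $N$ eigenstates of $\hat p^2+\hat q^2$. For any order $n'$, positivity of $\rho$ and Eqs. (16) and (18) give

$$
\|\rho-P\rho P\|_1\le2\,[{\rm Tr}\,\rho(1-P)]^{1/2}\lesssim\sqrt{\lambda/N},\qquad
\|\rho_{n'}-P\rho_{n'}P\|_1\lesssim\lambda/N .
$$

For $i,j<N$, the characteristic function $\chi_{ij}$ of $|i\rangle\langle j|$ satisfies

$$
\|\chi_{ij}\|_{L^1}\lesssim\|(1+k^2+\zeta^2)\chi_{ij}\|_{L^2}\lesssim N,
$$

because multiplication by $k$ or $\zeta$ is a commutator with $\hat p$ or $\hat q$. Summing the $N^2$ matrix elements, we get $\|P(\rho-\rho_{n'})P\|_1\lesssim N^3\eta^{n'+1}$.

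Choose $N=\lceil\eta^{-2(K+n+1)}\rceil$ and $n'=n+6(K+n+1)$. Then $\|\rho-\rho_{n'}\|_1\lesssim\eta^{n+1}$. By (18) the terms with $n<r\le n'$ are also $O(\eta^{n+1})$. This proves the theorem. ∎

---

For *Ohmic dissipation* with a Drude cutoff, $\gamma(z)=\gamma\,\omega_D/(\omega_D+z)$. At every temperature $\alpha\le\pi^{-1}\int_0^\infty d\nu/(A+1)$. For large $\gamma$ this is $O(\gamma^{-1/2})$ if $\omega_D\ge1$, and $O(\ln\gamma/\gamma)$ if $\omega_D\ge\gamma$. Condition (10) therefore holds whenever $\omega_D$ lies between $1$ and a fixed power of $\gamma$. If in addition $\omega_D\ge\gamma$, then

$$
\sup_{0<T\le T_0}\|\rho-\rho_n\|_1\lesssim\Big(\frac{\ln\gamma}{\gamma}\Big)^{(n+1)/2}. \tag{22}
$$

At a fixed temperature the exponent improves to $n+1$.

Without a cutoff $\lambda$ diverges, but the coordinate distribution $\mathcal P(x)$ remains meaningful, and the same bounds hold for $\int|\mathcal P-\mathcal P_n|\,dx$. To see this, note that Eq. (18) used condition (10) only for $|\nu|\le1$. Integration by parts in the direction $G$ gives

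$$
\varepsilon\,E\,\varphi'(q(0))=E\Big\{\varphi(q(0))\Big[y(0)+\int G\,U'(y)\,du\Big]\Big\}
$$

for any test function $\varphi$, so that $\int|\mathcal P'|\lesssim1/\varepsilon$. With the term estimates above, $f=\mathcal P-\mathcal P_{n'}$ satisfies $\int(|f'|+x^2|f|)\lesssim\eta^{-2}$. Smoothing $f$ on a scale $b\le1$ and cutting it at $|x|=1/b$ gives

$$
\int|f|\lesssim b\,\eta^{-2}+b^{-2}\eta^{n'+1}.
$$

Take $b=\eta^{n+3}$ and $n'=3n+6$, and drop the terms with $r>n$ as before. The resulting bound is independent of $\omega_D$ and survives the limit $\omega_D\to\infty$.

---

As an application, consider the double well of Ref. [3]. In our units it reads $V=(q^2-a^2)^2/8a^2$, and its coupling parameter is $8/a^2$. We show that for $\omega_D\ge\gamma$, $T\le\gamma^{-3}$, and large $\gamma$,

$$
\int|\mathcal P-\mathcal P_{\rm PQSCHA}|\,dx\ \ge\ c\,\gamma^{-1/2}(\ln\gamma)^{-3/2}. \tag{23}
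$$

Since $A\le2$ for $|\nu|\le1/\gamma$, we have $\varepsilon\ge\int G^2=T\sum_\nu(A+1)^{-2}\gtrsim1/\gamma$. We are thus in the quantum regime, and by Schwarz's inequality

$$
I=\int G^3\ge\Big(\int G^2\Big)^2\gtrsim\gamma^{-2}.
$$

Here $U=y^3/2a+y^4/8a^2$. For $|k|\le2/\sqrt\varepsilon$, Eq. (21) with $n=1$ gives

$$
{\rm Tr}\,\rho\,\theta(\hat q)e^{ik(\hat q-a)}
=\tfrac12e^{-\varepsilon k^2/2}\Big[1+\frac{i(Ik^3-3\varepsilon k)}{2a}+O(\varepsilon)\Big]. \tag{24}
$$

The PQSCHA mixes Gaussians of mean $\bar q$ and variance $\alpha(\bar q)$, with weight $e^{-\beta V_{\rm eff}(\bar q)}$ [3]. The variance is fixed by

$$
\alpha(\bar q)=T\sum_{\nu\ne0}\frac1{A+\omega^2},\qquad
\omega^2=\frac{3\bar q^2+3\alpha(\bar q)-a^2}{2a^2}.
$$

By monotonicity there is exactly one solution with all denominators positive. Up to a constant,

$$
V_{\rm eff}=\langle\!\langle V\rangle\!\rangle+T\sum_{\nu>0}\Big[\ln\Big(1+\frac{\omega^2}A\Big)-\frac{\omega^2}{A+\omega^2}\Big].
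$$

Every bracket is nonnegative. For this quartic potential $\langle\!\langle V\rangle\!\rangle\ge\frac23V(\bar q)$, whatever the variance. Hence $V_{\rm eff}\ge\frac23V$ everywhere, while $V_{\rm eff}(\pm a)\to0$ as $\gamma\to\infty$.

In a small fixed neighborhood of $a$, $\omega^2$ is close to $1$, and both $\alpha(\bar q)$ and its derivative are $O(\varepsilon)$. Stationarity in $\omega^2$ gives $V'_{\rm eff}=\langle\!\langle V'\rangle\!\rangle$, so $V''_{\rm eff}=\omega^2+O(\varepsilon)$ there. The weight is therefore concentrated within $O(\sqrt T)$ of two points $\pm\bar q_0$. The PQSCHA value of the average (24) is

$$
\tfrac12\exp\big[ik(\bar q_0-a)-\tfrac12\alpha(\bar q_0)k^2\big]+O(\varepsilon),
$$

where we have used $\sqrt{T/\varepsilon}\lesssim\varepsilon$.

The phase of the leading term is linear in $k$. By contrast, the exact phase $\vartheta(k)$ of Eq. (24) satisfies

$$
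\vartheta(2k)-2\vartheta(k)=3Ik^3/a+O(\varepsilon).
$$

At $k=\varepsilon^{-1/2}$ or at $k=2\varepsilon^{-1/2}$, the two averages must then differ by at least $c\,I\varepsilon^{-3/2}-O(\varepsilon)$. The observable is a function of $\hat q$ bounded by $1$, and $\varepsilon\lesssim\ln\gamma/\gamma$, so Eq. (23) follows. The PQSCHA thus misses the skewness of each well, which is carried by the term $l=3$ of $\Pi_1$.

Comparing Eqs. (22) and (23), the worst-case error over temperature falls from at least $\gamma^{-1/2}$ to at most $\gamma^{-(n+1)/2}$, apart from logarithms. This includes temperatures far below $1/\gamma$, outside the range of Refs. [9,10].

The result is asymptotic in the damping: we have not optimized the constants $C_n$, and we do not claim convergence as $n\to\infty$. At moderate damping, or at a fixed temperature, the PQSCHA may well be more accurate than the lowest orders of Eq. (9), since it resums part of the series. Inequivalent wells of equal depth and systems with many degrees of freedom are not covered.

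---

[1] R. P. Feynman, *Statistical Mechanics* (Benjamin, Reading, 1972).

[2] R. Giachetti and V. Tognetti, Phys. Rev. Lett. **55**, 912 (1985); R. P. Feynman and H. Kleinert, Phys. Rev. A **34**, 5080 (1986).

[3] A. Cuccoli, A. Rossi, V. Tognetti, and R. Vaia, Phys. Rev. E **55**, R4849 (1997).

[4] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983); U. Weiss, *Quantum Dissipative Systems* (World Scientific, Singapore, 1993).

[5] A. Cuccoli, A. Fubini, V. Tognetti, and R. Vaia, Phys. Rev. E **60**, 231 (1999).

[6] H. Kleinert, W. Kürzinger, and A. Pelster, arXiv:quant-ph/9806016; M. Bachmann, H. Kleinert, and A. Pelster, arXiv:quant-ph/9812063.

[7] V. G. Sadhasivam, S. C. Althorpe, and V. Kapil, arXiv:2602.13006.

[8] J. D. Cresser and J. Anders, Phys. Rev. Lett. **127**, 250601 (2021); C. L. Latune, Quanta **11**, 53 (2022).

[9] S. A. Maier and J. Ankerhold, Phys. Rev. E **81**, 021107 (2010), building on J. Ankerhold, P. Pechukas, and H. Grabert, Phys. Rev. Lett. **87**, 086802 (2001).

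[10] P. Kumar, arXiv:2401.11595.

[11] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[12] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb, and T. Spencer, Commun. Math. Phys. **78**, 281 (1980); H. Shen, R. Zhu, and X. Zhu, arXiv:2108.11312; A. Giuliani and S. Ott, arXiv:2302.07299.

[13] L. Lin, J. A. Morrone, R. Car, and M. Parrinello, Phys. Rev. Lett. **105**, 110602 (2010).

[14] K. Symanzik, J. Math. Phys. **6**, 1155 (1965).

[15] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, Cambridge, 1999), Chap. 9.
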